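\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{\textbf{NEUTRINO MASSES FROM FRITZSCH MATRICES. ALL PHASES INCLUDED}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The seesaw model with Fritzsch mass matrices and degenerate heavy neutrinos is studied with all its phases kept. For normal ordering we prove that the present $3\sigma$ ranges of the oscillation data imply $0.08<m_1<3$~meV and $58.2<\sum_i m_i<63.0$~meV, whatever the phases are. We then solve the four cases in which the neutrino mass matrix is real. The case used for the published mass prediction gives $\sin^2\theta_{23}\le 0.443\pm0.003$, at the edge of the $3\sigma$ range. Reversing the CP parity of one heavy neutrino gives a five-parameter solution that reproduces all six oscillation parameters within $0.5\sigma$. It has $m_1=0.444\pm0.014\pm0.030$~meV, outside the published range of $0.7$--$2.1$~meV, and $\sum_i m_i=59.23\pm0.16$~meV.
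\end{abstract}

The absolute scale of the neutrino masses is still unknown. Tritium $\beta$-decay gives \cite{katrin}
\begin{equation}
m_\beta<0.45~\textup{eV}\quad(90\%~\textup{C.L.}),
\end{equation}
and cosmological data, interpreted in the $\Lambda$CDM model, give \cite{desi}
\begin{equation}\label{cosmo}
\sum_i m_i<0.064~\textup{eV}\quad(95\%~\textup{C.L.}).
\end{equation}
Oscillations measure the mixing and the differences $\Delta m^2_{ji}=m_j^2-m_i^2$. They favour the normal ordering $m_1<m_2<m_3$ \cite{nufit}, which we assume throughout.

Our aim is to obtain the masses from the mixing when the lepton mass matrices have the Fritzsch form \cite{fritzsch}. Efrosinin \cite{efrosinin} used for this purpose the two-family relation
\begin{equation}\label{two}
\theta_{12}=\arctan(m_1/m_2)^{1/2}-\arctan(m_e/m_\mu)^{1/2}
\end{equation}
and estimated $m_1\simeq7$~meV and $\sum_i m_i=65$--$72$~meV. With three families, however, a light-neutrino matrix of Fritzsch form cannot give maximal $\theta_{23}$ \cite{xing}, and numerical studies have excluded it for Dirac neutrinos \cite{fakay}.

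Fukugita, Tanimoto and Yanagida \cite{fty} gave the Fritzsch form to the Dirac matrix of a seesaw with three degenerate heavy neutrinos. Partly non-degenerate heavy neutrinos were considered in \cite{obara}. The best mass prediction known to us for the degenerate model is the numerical result \cite{fsty}
\begin{equation}\label{old}
m_1=0.7\textup{--}2.1~\textup{meV},\quad \sum_i m_i=61\pm2~\textup{meV},\quad m_{ee}=3.7\textup{--}5.6~\textup{meV},
\end{equation}
where $m_{ee}$ is the effective mass in neutrinoless double $\beta$-decay. Two of the four phases of the model were dropped there, on the expectation that they matter little. Ahn, Kang, Kim and Lee \cite{ahn} kept them in a scan made before $\theta_{13}$ was measured, and noted that $\theta_{23}>45^\circ$ becomes possible. We know of no bound on the masses that has been proved for all phases.

We take the model of \cite{fty}, and our treatment has three features.

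1. All four phases are kept, and the masses are bounded by an identity in which no phase appears.

2. No expansion in mass ratios is made.

3. When the neutrino matrix is taken real, all relative CP parities of the heavy neutrinos are allowed.

Let the charged-lepton matrix and the Dirac matrix $M_D$ each have five nonzero entries, with arbitrary phases and with moduli of the form
\begin{equation}\label{F}
F=\begin{pmatrix}0&\sqrt a&0\\ \sqrt a&0&\sqrt b\\ 0&\sqrt b&\sqrt c\end{pmatrix}.
\end{equation}
This covers both Hermitian and symmetric Fritzsch matrices. Let the heavy matrix $M_R$ be diagonal, with entries of equal modulus $M_0$. The five phases of each Fritzsch matrix can be moved into diagonal factors on its left and right. We absorb $M_0$ into $a,b,c$, which from now on refer to the neutrinos and have the dimension of mass. After rephasing the left-handed fields, $-M_DM_R^{-1}M_D^T$ becomes (compare \cite{ahn})
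\begin{equation}\label{M}
M=F\,\textup{diag}(r_1,r_2,1)\,F=
\begin{pmatrix}r_2a&0&r_2\sqrt{ab}\\ 0&r_1a+b&\sqrt{bc}\\ r_2\sqrt{ab}&\sqrt{bc}&r_2b+c\end{pmatrix},
\quad |r_1|=|r_2|=1 .
\end{equation}
The result (\ref{old}) corresponds to $r_1=r_2=1$.

Write $M=V\,\textup{diag}(m_1,m_2,m_3)\,V^T$ with $V$ unitary. The lepton mixing matrix is
\begin{equation}\label{U}
U=O^TPV,\qquad P=\textup{diag}\big(1,\,e^{i\varphi},\,-e^{i(\varphi+\psi)}\big).
\end{equation}
The orthogonal matrix $O$ diagonalizes the real charged-lepton matrix, whose eigenvalues are $m_e,-m_\mu,m_\tau$. Its exact expression is Eq.~(8) of \cite{xing}, without the factor $i$ in the second column. For $m_e/m_\mu=0.0048363$ and $m_\mu/m_\tau=0.059462$,
\begin{equation}\label{O}
O=\begin{pmatrix}0.99758&-0.06950&0.00101\\ 0.06729&0.96933&0.23637\\ -0.01740&-0.23573&0.97166\end{pmatrix}.
\end{equation}
As in \cite{fsty}, radiative corrections are neglected.

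We now derive the relation that replaces (\ref{two}). Put
\[
x_i=|V_{1i}|^2,\qquad y_i=|V_{2i}|^2,\qquad z_i=|V_{3i}|^2 .
\]
The determinant and the first row of (\ref{M}) give
\begin{equation}\label{row1}
a^2c=m_1m_2m_3,\qquad a\le\sum_i x_im_i,\qquad a(a+b)=\sum_i x_im_i^2 .
\end{equation}
The second row of $M^{-1}$ is $(r_1a)^{-1}\big(b/\sqrt{ac},\,1,\,-\sqrt{b/c}\,\big)$. Therefore
\begin{equation}\label{row2}
\frac1a\le\sum_i\frac{y_i}{m_i},\qquad
\sum_i\frac{y_i}{m_i^2}=\frac1{a^2}+\frac{b(a+b)}{a\,m_1m_2m_3}.
\end{equation}
Introduce the ratios
\[
s=m_1/a,\qquad w=b/a,\qquad \rho=m_1^2/m_2^2,\qquad t=m_2/m_3 .
\]
Multiply the equality in (\ref{row2}) by $m_1^2$, and use $y_2=1-y_1-y_3$ and $y_1=1-x_1-z_1$. The result is the exact identity
\begin{equation}\label{master}
s^2+\rho t\,\frac{w(1+w)}{s}+(1-\rho)(x_1+z_1)+\rho(1-t^2)\,y_3=1 .
\end{equation}
No term on the left is negative, so $s\le1$. The $(1,1)$ entry of $MV^*=V\,\textup{diag}(m_i)$ reads $r_2(aV_{11}^*+\sqrt{ab}\,V_{31}^*)=m_1V_{11}$. By the triangle inequality,
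\begin{equation}\label{z1}
z_1\ge x_1(1-s)^2/w .
\end{equation}

For the data we use NuFit 7.0, in the variant ``with ATM-IC23'' \cite{nufit}. From here on masses are in meV. The best-fit values, with $3\sigma$ ranges in parentheses, are
\begin{equation}\label{data}
\begin{aligned}
\Delta m^2_{21}&=74.51^{+0.71}_{-0.69}&&(72.41\textup{--}76.62),\\
\Delta m^2_{31}&=2514\pm15&&(2469\textup{--}2563),\\
\sin^2\theta_{12}&=0.3039^{+0.0054}_{-0.0055}&&(0.2875\textup{--}0.3212),\\
\sin^2\theta_{13}&=0.02240^{+0.00052}_{-0.00057}&&(0.02069\textup{--}0.02400),\\
\sin^2\theta_{23}&=0.480^{+0.076}_{-0.015}&&(0.441\textup{--}0.581),\\
\delta/^\circ&=207^{+24}_{-38}&&(117\textup{--}406).
\end{aligned}
\end{equation}
The same fit gives, at $3\sigma$,
\begin{equation}\label{absU}
|U|=\begin{pmatrix}
0.815\textup{--}0.835&0.530\textup{--}0.560&0.144\textup{--}0.155\\
0.259\textup{--}0.495&0.484\textup{--}0.677&0.656\textup{--}0.754\\
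0.275\textup{--}0.506&0.495\textup{--}0.685&0.640\textup{--}0.739
\end{pmatrix}.
\end{equation}
The triangle inequality applied to $PV=OU$ gives, for any phases,
\begin{equation}\label{box}
0.605\le x_1\le0.754,\quad x_2\ge0.231,\quad 0.008\le x_3\le0.044,\quad y_3\ge0.2 .
\end{equation}

These bounds use only the charged-lepton matrix, and they show at once why the seesaw is needed. If the light-neutrino matrix itself had the Fritzsch form, as (\ref{two}) presupposes, the exact eigenvectors \cite{xing} would give
\[
y_3=\frac{m_3(m_2-m_1)}{(m_3+m_2)(m_3-m_1)}<\frac{m_2-m_1}{m_3-m_1}
\le\Big(\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\Big)^{1/2}<0.18
\]
for every $m_1$, contrary to (\ref{box}).

Our first result is the following. \emph{In the model (\ref{M})--(\ref{O}), let the two mass splittings lie in the ranges (\ref{data}) and let $|U|$ lie in the ranges (\ref{absU}). Then, for all $r_1,r_2,\varphi,\psi$,}
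\begin{equation}\label{window}
0.08<m_1<3~\textup{meV},\qquad 58.2<\sum_i m_i<63.0~\textup{meV}.
\end{equation}
The bounds on the sum follow from those on $m_1$ and from (\ref{data}). We exclude three ranges of $m_1$ in turn.

\emph{Suppose $m_1\ge10$.} By (\ref{row1}) and (\ref{row2}), $(\sum x_im_i)(\sum y_i/m_i)\ge1$. We have $x_1\ge0.6$, $x_3\le0.044$, $y_1\le1-x_1\le0.4$ and $y_3\ge0.2$. Hence neither factor decreases if we replace $x$ by $(0.6,0.356,0.044)$ and $y$ by $(0.4,0.4,0.2)$. For these values the product minus one equals
\begin{multline*}
(m_2-m_1)\Big(\frac{0.1424}{m_1}-\frac{0.24}{m_2}\Big)
+(m_3-m_1)\Big(\frac{0.0176}{m_1}-\frac{0.12}{m_3}\Big)\\
+(m_3-m_2)\Big(\frac{0.0176}{m_2}-\frac{0.0712}{m_3}\Big).
\end{multline*}
For $m_1\ge10$ we have $m_2/m_1<1.33$, $m_3/m_1<5.17$ and $m_3/m_2<3.94$. All three terms are then negative, which is a contradiction.

\emph{Suppose $3\le m_1\le10$.} Then
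\[
\rho>0.105,\quad 0.1779<t<0.263,\quad m_2-m_1>3.13,\quad m_3-m_2<41.7 .
\]
By (\ref{row1}) and (\ref{box}), $a\le m_2-x_1(m_2-m_1)+x_3(m_3-m_2)<m_2$. Thus $0.105<\rho<s^2\le1$, and in particular $s>0.324$. Inserting (\ref{z1}) and (\ref{box}) into (\ref{master}) gives $\Phi\le0$, where
\begin{equation}
\Phi=s^2+0.1779\,\rho\,\frac{w(1+w)}{s}+0.605(1-\rho)\Big[1+\frac{(1-s)^2}{w}\Big]+0.186\,\rho-1 .
\end{equation}
At fixed $s$ and $w$, $\Phi$ is linear in $\rho$. To reach a contradiction it is enough to show that $\Phi>0$ at $\rho=0.105$ and at $\rho=s^2$.

At $\rho=0.105$ we use $w(1+w)\ge3w-1$ and then $pw+q/w\ge2\sqrt{pq}$. This gives
\[
\Phi\ge f(s)=s^2+0.348\,\frac{1-s}{\sqrt s}-\frac{0.0187}{s}-0.439 .
\]
One has $f''\ge2$ on $[0.324,1]$, $f(0.41)>0.004$ and $|f'(0.41)|<0.004$. Hence $f(s)\ge f(0.41)-f'(0.41)^2/4>0$.

At $\rho=s^2$ we use $w(1+w)\ge\frac73w-\frac49$ in the same way, and find
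\[
\Phi\ge0.581s^2-0.08s-0.395+(1-s)\,h(s),\qquad h(s)=\sqrt{s-s^3}.
\]
For $s\ge0.9$ the first three terms already have a positive sum. For smaller $s$ we bound $h$ by linear functions. Since $h$ is concave, each bound needs checking only at the ends of its interval:
\[
\begin{array}{c|c|c}
\textup{interval}&\textup{lower bound on }h&\textup{lower bound on }\Phi\\ \hline
{[0.324,\,0.5]}&0.402+0.42s&0.161s^2-0.062s+0.007\\
{[0.5,\,0.7]}&0.597&0.581s^2-0.677s+0.202\\
{[0.7,\,0.9]}&1.241-0.92s&1.501s^2-2.241s+0.846
\end{array}
\]
Each quadratic has a negative discriminant, so $\Phi>0$ here too.

\emph{Suppose $m_1\le0.08$.} Then (\ref{row1}) and (\ref{box}) give
\begin{equation}\label{low}
a^2c<35.5,\qquad a<5.4,\qquad a(a+b)>36.4 .
\end{equation}
The $(1,1)$ cofactor of $M$ equals $r_2b^2+r_1aM_{33}$. Its modulus is at most $m_1m_2m_3\sum_i x_i/m_i<339$, so
\[
b^2<339+a|M_{33}| .
\]
If $a\le1.6$, then $|M_{33}|\le m_3$ gives $b<20.5$ and $a(a+b)<35.4$, contrary to (\ref{low}). So $a>1.6$, and therefore $ac<22.2$. Now $|M_{33}|\le b+c$ gives $b^2-ab<361.2$, and hence $b<a/2+19.2$.

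The sum of the singular values of a product of two matrices is at most the product of their Frobenius norms. Applied to (\ref{M}), this yields
\[
58.1<\sum_i m_i\le\textup{Tr}\,F^2=2a+2b+c ,
\]
so that $c>19.7-3a$. On $1.6\le a\le5.4$ we have $a^2(19.7-3a)>38$, again contrary to (\ref{low}). This completes the proof of (\ref{window}).

To obtain definite masses we now take $M$ real, as in \cite{fty,fsty}, but allow $r_1,r_2=\pm1$. These signs are the relative CP parities of the heavy neutrinos. Five continuous parameters remain: $a,b,c,\varphi,\psi$. The equations below are exact, apart from the rounding of their coefficients. We evaluate them at the central values of $\Delta m^2_{21}$, $\Delta m^2_{31}$, $\theta_{12}$ and $\theta_{13}$. Roots are found by interpolation, and errors by linear propagation with correlations neglected.

The eigenvalues $\lambda_i$ of $M$ satisfy $\lambda_1\lambda_2\lambda_3=r_1r_2a^2c$ and
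\begin{equation}\label{inv}
\begin{aligned}
\sum_i\lambda_i&=(r_1+r_2)a+(1+r_2)b+c,\\
\sum_{i<j}\lambda_i\lambda_j&=r_1r_2a^2+r_2b^2+r_2(1+r_1)ab+(r_1+r_2)ac .
\end{aligned}
\end{equation}
By Sylvester's law of inertia their signs are $r_1,r_2,+$ in some order. We know that $m_1<3$, and hence $a<7.4$ by (\ref{row1}). The trace then exceeds $-15$, which forces $\lambda_3>0$. If exactly one eigenvalue is negative, the second invariant is positive for $\lambda_1<0$ and is below $-290$ for $\lambda_2<0$. By (\ref{inv}) it equals $b^2-a^2>-55$ for $(r_1,r_2)=(-1,1)$, and $-(a+b)^2$ for $(1,-1)$. In all four cases, therefore,
\[
(\lambda_1,\lambda_2,\lambda_3)=(r_1m_1,\,r_2m_2,\,m_3).
\]
The three invariants, together with $a<7.4$, now fix $a,b,c$ as functions of $m_1$. Up to Majorana phases, the columns of $V$ are the unit vectors
\begin{equation}\label{vec}
(V_{1i},V_{2i},V_{3i})\propto\Big(\frac{M_{13}}{\lambda_i-M_{11}},\,\frac{M_{23}}{\lambda_i-M_{22}},\,1\Big).
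\end{equation}
From (\ref{U}) and (\ref{O}),
\begin{align}
U_{ei}&=0.99758\,V_{1i}+e^{i\varphi}\big(0.06729\,V_{2i}+0.01740\,e^{i\psi}V_{3i}\big),\label{Ue}\\
U_{\tau i}&=0.00101\,V_{1i}+e^{i\varphi}\big(0.23637\,V_{2i}-0.97166\,e^{i\psi}V_{3i}\big).\label{Ut}
\end{align}
Summing $\lambda_i|U_{ei}|^2$ over $i$ gives the sum rule $G=0$, where
\begin{multline}\label{G}
G=0.99517M_{11}+0.00453M_{22}+0.00030M_{33}\\
+0.03472M_{13}\cos(\varphi+\psi)+0.00234M_{23}\cos\psi-\sum_i\lambda_i|U_{ei}|^2 .
\end{multline}
The largest phase-dependent term, of order $(m_e/m_\mu)^{1/2}$, is absent because $M_{12}=0$. This is why the sum rule determines $m_1$ well.

Take first $r_2=-1$. Even with the cosines chosen to make $G$ as large as possible, $G$ is negative for $m_1\ge0.3$ if $r_1=1$, and for $m_1\ge0.5$ if $r_1=-1$. At these two end points $(a,b,c)$ is $(1.763,18.75,41.80)$ and $(2.186,16.15,45.37)$, and the largest $G$ is $-0.15$ and $-0.05$. For smaller $m_1$ one has $|V_{13}/V_{33}|=\sqrt{ab}/(m_3+a)<0.114$. The Cauchy--Schwarz inequality applied to (\ref{Ue}) then gives $\sin^2\theta_{13}<0.0218$. These two cases have no solution at the central values.

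Now take $r_2=1$. In addition to $a^2c=m_1m_2m_3$ we have
\begin{equation}
\begin{aligned}
r_1=+1:\quad&\sqrt c=\sqrt{m_1}-\sqrt{m_2}+\sqrt{m_3},&2a+2b+c&=m_1+m_2+m_3;\\
r_1=-1:\quad&b^2=a^2+m_2m_3-m_1(m_2+m_3),&2b+c&=m_2+m_3-m_1 .
\end{aligned}
\end{equation}
For given $m_1$ and $\psi$, the measured $|U_{e3}|$ fixes $\varphi$ through (\ref{Ue}). Then $G$ follows from (\ref{G}), and $\theta_{23}$ from $|U_{\tau3}|=\cos\theta_{23}\cos\theta_{13}$. At $\psi=0$ the values are
\[
\begin{array}{c|c|ccc|cc|r|r|c}
r_1&m_1&a&b&c&x_3&y_3&\cos\varphi&G&\sin^2\theta_{23}\\ \hline
+&0.90&3.893&13.046&25.849&0.01785&0.2300&0.189&-0.262&0.4559\\
+&1.20&4.383&12.000&27.304&0.01913&0.2189&0.092&-0.016&0.4435\\
+&1.30&4.529&11.689&27.750&0.01946&0.2155&0.068&0.050&0.4396\\ \hline
-&0.40&3.155&20.487&17.408&0.02152&0.2435&-0.095&-0.170&0.4750\\
-&0.45&3.344&20.448&17.439&0.02300&0.2406&-0.192&0.021&0.4728\\
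-&0.50&3.523&20.410&17.469&0.02441&0.2378&-0.280&0.204&0.4707
\end{array}
\]
By (\ref{Ut}), a nonzero $\psi$ at fixed $m_1$ lowers $\sin^2\theta_{23}$ by about $0.2(1-\cos\psi)$. Reversing the signs of both phases only conjugates $U$, so we take $\sin\varphi>0$ in the expansions below.

For $r_1=+1$, which is the case of \cite{fty,fsty}, $G$ is negative at $m_1\le0.9$ even if both cosines equal one. The lower limit on $\theta_{23}$ in (\ref{data}) then leaves only $|\psi|<0.4$. Expanding in $\psi$ about the root of $G$, we get
\[
m_1\simeq1.224+0.26\,\psi,\qquad \sin^2\theta_{23}\simeq0.4425-0.010\,\psi-0.10\,\psi^2 .
\]
The errors of $\theta_{12}$ and $\theta_{13}$ shift $m_1$ by $0.061$ and $0.023$, and those of the splittings by less than $0.01$. Maximizing over $\psi$ gives
\begin{equation}\label{ceil}
\sin^2\theta_{23}\le0.443\pm0.003\qquad(r_1=r_2=1).
\end{equation}
The solution behind (\ref{old}) therefore survives only at the edge of the $3\sigma$ range in (\ref{data}).

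For $r_1=-1$, $G$ can vanish only for $0.35<m_1<0.55$, whatever the phases are. At $\psi=0$ the root is $m_1=0.444$, with
\begin{equation}\label{point}
a=3.323,\qquad b=20.453,\qquad c=17.435,\qquad \cos\varphi=-0.181 .
\end{equation}
Here (\ref{Ut}) gives $|U_{\tau3}|=0.718$ and $|U_{\tau1}|=0.465$. In the standard parametrization $U_{\tau1}=s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}$, and $m_{ee}=|\sum_i\lambda_iU_{ei}^2|$. We obtain
\begin{equation}
\sin^2\theta_{23}=0.473\pm0.001,\qquad \delta=201^\circ~\textup{or}~159^\circ,\qquad m_{ee}=3.1~\textup{meV},
\end{equation}
where the two values of $\delta$ correspond to the two signs of $\varphi$. Neither $\theta_{23}$ nor $\delta$ was an input for the point (\ref{point}). Both $\sin^2\theta_{23}=0.473$ and $\delta=201^\circ$ lie within $0.5\sigma$ of the best fit.

Away from $\psi=0$,
\[
m_1\simeq0.444+0.052\,\psi,\qquad \sin^2\theta_{23}\simeq0.473-0.002\,\psi-0.10\,\psi^2 ,
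\]
and the $3\sigma$ range of $\theta_{23}$ allows $|\psi|$ up to about $0.58$. The errors of $\theta_{12}$ and $\theta_{13}$ shift $m_1$ by $0.013$ and $0.004$, and those of the splittings by about $0.001$. Our second result is thus
\begin{equation}\label{masses}
\begin{aligned}
m_1&=0.444\pm0.014\pm0.030~\textup{meV},\\
m_2&=8.64\pm0.04~\textup{meV},\\
m_3&=50.14\pm0.15~\textup{meV},
\end{aligned}
\end{equation}
and
\begin{equation}\label{sum}
\sum_i m_i=59.23\pm0.16~\textup{meV}.
\end{equation}
The second error on $m_1$ is its full variation with $\psi$, and the other errors are $1\sigma$ experimental errors. Both (\ref{sum}) and the whole interval (\ref{window}) satisfy the cosmological bound (\ref{cosmo}).

The new solution needs no extension of the model as it is stated in \cite{fsty}. It arises with $M_R=M_0\mathbf 1$ and a symmetric $M_D$ whose $(1,2)$ and $(2,1)$ entries are imaginary, the others being real. Its values of $m_1$ and $m_{ee}$ both lie outside (\ref{old}). The two phases dropped there are therefore important: one sign changes $m_1$ by a factor of almost three.

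In summary, for normal ordering the Fritzsch seesaw with degenerate heavy neutrinos confines the masses to (\ref{window}) for every choice of phases. This statement is proved over the full $3\sigma$ ranges, although we do not claim that its end points are the best possible. Of the four real cases, two have no solution at the central values and one is strained by (\ref{ceil}). The fourth fits the data and gives the masses (\ref{masses}). Their small errors owe much to the precision of the present data, while the shift of $m_1$ comes from the CP parity. If $\theta_{23}$ is found in the second octant, this solution will be excluded, and the bounds (\ref{window}) will still apply to any remaining choice of phases.

\end{document}
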